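\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\LW}{{}^{L}W}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title[Multiplicities on Ekedahl--Oort Strata]{Multiplicities of
  Points on Closed Ekedahl--Oort Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary: 14G35. Secondary: 14K10, 14M15, 13H15.}

\keywords{Ekedahl--Oort strata, singularities, multiplicities,
  Schubert varieties.}

\begin{abstract}
  We give a positive formula for the multiplicity of any closed
  Ekedahl--Oort stratum at a superspecial point.  At every other
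  point the formula is an upper bound, asymptotically exact in large
  characteristic.
\end{abstract}

\maketitle

\section{Main result}

The Ekedahl--Oort strata of a Shimura variety in characteristic $p$
are smooth, but their closures are usually singular.  In this note we
compute the Hilbert--Samuel multiplicity of every closed stratum at a
superspecial point, which is where the multiplicity is largest.  At
an arbitrary point we do not obtain the exact value, but we determine
it up to a factor $1+O(1/p)$.  The problem of measuring these
singularities is raised in~\cite{KL}.  Earlier local computations
deal with particular strata, such as the $p$-rank strata~\cite{Ko},
the height strata of K3 surfaces~\cite{Og} and the divisor of the
Hasse invariant~\cite{GR}.  For general strata one can compute the
global cycle classes~\cite{EG,WZ}, and there are criteria for
normality and for smoothness in codimension one~\cite{KLR,KL}.  We
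know of no earlier general formula for the multiplicities.

Let $G$ be a connected reductive group over $\F_p$, regarded as a
group over $\ov{\F}_p$ with Frobenius endomorphism $\varphi$.  Choose
opposite $\varphi$-stable Borel subgroups $B$ and $B^-$, and put
$T=B\cap B^-$.  Let $W$ be the Weyl group, $\ell$ its length
function, and $\dot w\in G$ a representative of $w\in W$.  For a
cocharacter $\lambda$ of $T$ we have
$\varphi\circ\lambda=p\,\sigma\lambda$, where $\sigma$ is an
automorphism of finite order of the based root datum.

Let $\mu$ be a dominant minuscule cocharacter, so that
$\langle\alpha,\mu\rangle\in\{0,1\}$ for all positive roots $\alpha$.
Denote its centralizer by $L$, and put $L'=\varphi(L)$, $P=LB^-$ and
$Q=L'B$.  The \emph{zip group} $E\subset P\times Q$ is generated by
the unipotent radical of $P\times Q$ and the pairs $(l,\varphi(l))$
with $l\in L$.  It acts on $G$ by $(h_1,h_2)\cdot h=h_1hh_2^{-1}$.
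Let $\LW$ be the set of all $y\in W$ that are shortest in their coset
$W_Ly$, where $W_L$ is the Weyl group of $L$.  By~\cite{PWZ}, the
$E$-orbits are the sets
$$
G_y:=E\cdot\dot y\qquad (y\in\LW),
$$
and $G_y$ has codimension $\ell(y)$.  We write $M_x(y)$ for the
multiplicity of the closure $\ov{G_y}$ at a point of $G_x$; it is $0$
if $G_x\not\subset\ov{G_y}$.

For odd $p$ and hyperspecial level, the special fiber of a Shimura
variety of Hodge type, or even of abelian type, has a smooth morphism
to a stack $[E\backslash G]$ of this kind~\cite{Zh,IKY}.  Its
Ekedahl--Oort strata are the preimages of the orbits.  Thus $M_x(y)$
is also the multiplicity of the closed Ekedahl--Oort stratum of type
$y$ at any point of type $x$.

For $y\in\LW$, set
$$
K(y):=\{z\in W \mid \ell(z)=\ell(y),\
z=uy\sigma(u)^{-1}\mbox{ for some }u\in W_L\}.
$$
For $z\in K(y)$, let $d(z)$ be the least length of such an element
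$u$.  Fix a reduced word for $x$, and let $r_x(z)$ be the number of
its subwords, counted as sets of positions, that are reduced words
for $z$.  Put
\begin{equation}
  \label{N}
  N_x(y):=\sum_{z\in K(y)}p^{\,d(z)}\,r_x(z).
\end{equation}

\begin{theorem}
\label{main}
Let $x,y\in\LW$.  If $x$ is the shortest element of the double coset
$W_LxW_{L'}$, then
\begin{equation}
  \label{exact}
  M_x(y)=N_x(y).
\end{equation}
For arbitrary $x$ we have
\begin{equation}
  \label{bounds}
  \Bigl(1-\frac2p\Bigr)^{\ell(y)}N_x(y)\ \le\ M_x(y)\ \le\ N_x(y).
\end{equation}
\end{theorem}

A point is \emph{superspecial} if its Hodge and conjugate filtrations
coincide, that is, if $\dot xQ\dot x^{-1}=P$.  In that case
$W_LxW_{L'}=W_Lx$, so (\ref{exact}) applies.  As a polynomial in $p$,
the sum (\ref{N}) has constant term $r_x(y)$.  This is the
multiplicity of the corresponding Schubert variety in
$P\backslash G$ (see~\cite{IN,GK}).

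We prove the theorem in Section~\ref{proof} by degenerating
$\ov{G_y}$ to a sum of Schubert varieties.  First let us spell it out
for abelian varieties.

\begin{ex}
\label{siegel}
For principally polarized abelian varieties of dimension $g$ we have
$G=GSp_{2g}$ and $\sigma=1$.  The group $W$ consists of signed
permutations.  It is generated by the sign change $s_0$ of $1$ and
the transpositions $s_i=(i,i+1)$, and $W_L=W_{L'}$ is the symmetric
group.  The elements of $\LW$ are
\begin{equation}
  \label{word}
  x_\kappa=(s_0s_1\cdots s_{\kappa_1-1})\cdots
  (s_0s_1\cdots s_{\kappa_a-1}),
  \qquad g\ge\kappa_1>\cdots>\kappa_a\ge1.
\end{equation}
The Dieudonn\'e module attached to $x=x_\kappa$ has a basis
$e_{\pm1},\ldots,e_{\pm g}$ with $Fe_i=\pm e_{x(i)}$ and $Fe_{-i}=0$
for $i>0$.  Applying $F$ to the flag defined by
$e_{x(g)},e_{x(g-1)},\ldots$, one reads off the elementary sequence
of Oort~\cite{Oo}:
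$$
\nu_j=\#\{i\mid g-j<i\le g,\ i\notin\kappa\}.
$$
So the $p$-rank is $g-\kappa_1$ and the $a$-number is $a$.  Formula
(\ref{exact}) applies when $\kappa=(a,a-1,\ldots,1)$, that is, when
the $p$-rank and the $a$-number add up to $g$.  Superspecial points
are those with $a=g$.

For instance, let $g=3$, $x=s_0s_1s_2s_0s_1s_0$ and $y=x_{(3,1)}$.
Then $K(y)$ consists of $y$ and $s_2ys_2$, and each of them occurs
twice as a subword.  Hence $M_x(y)=2+2p$.  At the same point, the
strata $(2,1)$ and $(3,2)$ have multiplicities $4$ and $1+p^3$.
\end{ex}

\begin{ex}
\label{prank}
The locus of abelian varieties of $p$-rank at most $g-c$ is the
closed stratum with $y=s_0s_1\cdots s_{c-1}$.  This element is the
signed cycle $1\mapsto2\mapsto\cdots\mapsto c\mapsto-1$.  A conjugate
of $y$ of length $c$ must be a product $z$ of $s_0,\ldots,s_{c-1}$ in
some order.  Conversely, such a product is the cycle
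$u_1\mapsto\cdots\mapsto u_c\mapsto-u_1$, where the permutation $u$
is built as follows.  Write down $c$, and for $i=c-1,\ldots,1$ attach
$i$ at the right end if $s_i$ precedes $s_{i-1}$ in $z$, and at the
left end otherwise.  Thus $z\in K(y)$, and $d(z)=\ell(u)$ is the sum
of $c-i$ over all $i$ attached on the right.

Suppose that a subword of (\ref{word}) takes the letter $s_i$ from
the $k_i$-th bracket.  Summing over all choices, we get
\begin{equation}
  \label{comaj}
  N_{x_\kappa}(y)=\sum_{k_0,\ldots,k_{c-1}}\
  \prod_{i:\ k_{i-1}>k_i}p^{\,c-i},
  \qquad 1\le k_i\le\#\{j\mid\kappa_j>i\}.
\end{equation}
For $\kappa=(a,\ldots,1)$ the range is $1\le k_i\le a-i$.  Replace
each $k_i$ in turn by the $k_i$-th smallest element of
$\{1,\ldots,a\}$ not yet used.  This is a descent-preserving
bijection onto the words with $c$ distinct letters.  By MacMahon's
theorem on the major index, the multiplicity at such a point is
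therefore
$$
\binom{a}{c}\prod_{i=1}^{c}\frac{p^i-1}{p-1}.
$$
For $c=1$ this is the vanishing order $a$ of the Hasse invariant.
For $g=a=c=2$ it counts the $p+1$ branches of the supersingular locus
through a superspecial point~\cite{Ko}.
\end{ex}

\section{Proof of Theorem \ref{main}}
\label{proof}

Fix $x,y\in\LW$, and put $m=\ell(x)$ and $c=\ell(y)$.  For $z\in W$,
let $X^z=\ov{B^-\dot zB}\subset G$; this Schubert variety has
codimension $\ell(z)$.  We write $B_L=B\cap L$ and $B_L^-=B^-\cap L$,
and similarly for $L'$.  Let $w_0$ and $w_L$ be the longest elements
of $W$ and $W_L$.  The Borel subgroup
$\tilde B=\dot w_LB^-\dot w_L^{-1}$ is generated by $B_L$ and the
unipotent radical of $P$.  Theorems~1.3 and~1.5 of~\cite{PWZ},
applied to the frame $(B,T,\dot w_L\dot w_0)$ and the element
$w_0w_Ly$, give the classification of orbits quoted above, together
with the description
\begin{equation}
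  \label{orbit}
  G_y=\bigcup_{l\in L}l\,\tilde B\dot yB\,\varphi(l)^{-1}.
\end{equation}
In particular, $G_y$ is stable under right multiplication by the
center of $L'$.

We start by passing to a transversal slice.  Let
$\beta_1,\ldots,\beta_m$ be the positive roots made negative by
$x^{-1}$, in the order given by the reduced word for $x$.  Since
$x\in\LW$, none of them is a root of $L$, so
$\langle\beta_j,\mu\rangle=1$ for all $j$.  The corresponding root
subgroups give an affine space
$$
S:=U_{\beta_1}\cdots U_{\beta_m}\dot x\cong\A^m
$$
with origin $\dot x$.  The torus $T$ acts on $G$ by
$\tau*h=\tau h\dot x^{-1}\tau^{-1}\dot x$.  This action is linear on
$S$, with weights $\beta_1,\ldots,\beta_m$, and it preserves every
$X^z$.  For a cocharacter $\lambda$, the $E$-invariance of $G_y$
gives
\begin{equation}
  \label{move}
  \lambda(t)^{-1}*\ov{G_y}=
  \ov{G_y}\cdot(x^{-1}\lambda-p\sigma\lambda)(t).
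\end{equation}

Since $x\sigma$ has finite order, the series
$\sum_{i\ge0}p^{-i}(x\sigma)^{-i}\mu$ converges to a rational
cocharacter.  Let $\eta$ be a positive multiple of it that is
integral.  Then $x^{-1}\eta-p\sigma\eta$ is a multiple of
$\sigma\mu$, which is central in $L'$.  By (\ref{move}), the action
of $\Gm$ through $\eta$ preserves $\ov{G_y}$.  Its weights
$\eta_j=\langle\beta_j,\eta\rangle$ on $S$ are proportional to
$$
\sum_{i\ge0}p^{-i}\langle(x\sigma)^i\beta_j,\mu\rangle.
$$
The coefficients in this sum lie in $\{0,\pm1\}$ and form a periodic
sequence starting with $1$.  So the sum is positive and differs from
$1$ by at most $1/(p-1)$.  Hence the least and the greatest weight
satisfy
\begin{equation}
  \label{ratio}
  \eta_{\min}>0,\qquad \eta_{\min}/\eta_{\max}\ge1-2/p.
\end{equation}
Thus $\eta$ contracts $S$ to $\dot x$, and every nonempty
$\eta$-stable closed subset of $S$ contains $\dot x$.  From now on
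$\mult$ denotes the multiplicity at $\dot x$, and intersections are
scheme-theoretic.

\begin{lem}
\label{slice}
Let $Y$ be $\ov{G_y}$ or one of the $X^z$.  Then $Y$ meets $S$
properly, the intersection product $[Y]\cdot[S]$ is the cycle
$[Y\cap S]$, and $\mult(Y\cap S)=\mult Y$.
\end{lem}

\begin{proof}
  Identify the tangent space of $G$ at $\dot x$ with
  $\operatorname{Lie}G$ by right translation.  The tangent space of
  $B^-\dot xB$ is
  $\operatorname{Lie}B^-+\operatorname{Ad}(\dot x)\operatorname{Lie}B$,
  and it is complementary to that of $S$.  The tangent space of $G_x$
  contains $\operatorname{Lie}P$ because $d\varphi=0$.  It contains
  $\operatorname{Ad}(\dot x)\operatorname{Lie}B$ because
  $\dot xB\subset G_x$ by (\ref{orbit}).  Both varieties have
  codimension $m$, so they have the same tangent space.

  If $\dot x\notin Y$, then $Y\cap S$ is empty.  Otherwise the
  contracting action allows us to work in the local ring $R$ of $Y$
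  at $\dot x$.  The variety $Y$ is stable under $E$ or under
  $B^-\times B$.  Let $O$ be the orbit of $\dot x$ under this group,
  and let $J\subset R$ be its ideal.  Each $J^i/J^{i+1}$ is free over
  $R/J$, being a stalk of an equivariant coherent sheaf on the
  homogeneous variety $O$.  In other words, $Y$ is normally flat
  along $O$.

  By transversality, a minimal set $f$ of local equations of $S$
  restricts to a regular system of parameters of $R/J$.  So $f$ is a
  regular sequence on $\operatorname{gr}_JR$.  Hence it is a regular
  sequence on $R$, which proves the first two assertions.  It also
  follows that the tangent cone of $Y\cap S$ has coordinate ring
  $(\operatorname{gr}_JR)/(f)$.  By normal flatness, the tangent cone
  of $Y$ is the product of this cone with an affine
  space~\cite[Ch.~II]{Hi}, so the multiplicities agree.
\end{proof}

By the formula of~\cite{AJS,Bi}, the $T$-equivariant class of
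$X^z\cap S$ is $\sum_D\prod_{j\in D}\beta_j$, summed over the
subwords $D$ that are reduced words for $z$.  As $\mu$ acts on $S$ by
scalars, $X^z\cap S$ is a cone, and its degree is the value of this
class at $\mu$.  This recovers the known formula~\cite{GK}
\begin{equation}
  \label{schubert}
  \mult X^z=\mult(X^z\cap S)=r_x(z).
\end{equation}

Let $C\subset S$ be an $\eta$-stable closed subscheme of codimension
$c$.  Its class in the equivariant Chow ring
$A^*_{\Gm}(S)=\mathbb{Z}[\epsilon]$ has the form
$(\deg_\eta C)\,\epsilon^c$.  The integer $\deg_\eta C$ depends only
on the Hilbert series of $C$ for the grading by $\eta$.  We have
\begin{equation}
  \label{weights}
  \eta_{\min}^{\,c}\mult C\le\deg_\eta C\le\eta_{\max}^{\,c}\mult C.
\end{equation}
Indeed, neither $\mult C$ nor $\deg_\eta C$ changes when we replace
$C$ by its tangent cone, and then by a monomial initial scheme of the
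latter.  By additivity we are reduced to a coordinate subspace.  For
it the multiplicity is $1$, and $\deg_\eta$ is a product of $c$
weights.

The exponents $d(z)$ will come from the next lemma.  The parabolic
subgroup in its proof is familiar from~\cite{He,PWZ}.

\begin{lem}
\label{count}
There is a positive integer $\gamma$ such that, for all $z\in K(y)$,
$$
\sum_{u\in W_L:\ uy\sigma(u)^{-1}=z}p^{\,\ell(u)}=\gamma\,p^{\,d(z)}.
$$
\end{lem}

\begin{proof}
  We work in $W\rtimes\langle\sigma\rangle$, where $\ell(\sigma)=0$,
  and write $\Inv(w)$ for the set of positive roots made negative by
  $w$.  Put $\theta=y\sigma$, and let $A$ be the centralizer of
  $\theta$ in $W_L$.  The sum runs over all $u$ with
  $u\theta=z\sigma u$, and these form a coset $uA$.

  Consider $\xi=\sum_{i\ge0}3^{-i}\theta^i\mu$.  Since $y\in\LW$, the
  element $\theta^{-1}$ sends positive roots of $L$ to positive
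  roots.  So for $\alpha>0$ the first nonzero number among the
  $\langle\theta^{-i}\alpha,\mu\rangle$, if there is one, equals $1$.
  Therefore $\xi$ is dominant, and its stabilizer is a standard
  parabolic subgroup $W_I$.  The roots of $W_I$ are those whose
  $\theta$-orbit consists of roots of $L$.  It follows that
  $A\subset W_I\subset W_L$, and that $\theta$ permutes the positive
  roots of $W_I$.

  Let $u\theta=z\sigma u$, and write $u=u_0v$ with $v\in W_I$ and
  $u_0$ shortest in $uW_I$.  We have
  $$
  \ell(z\sigma u)=\ell(u\theta)=\ell(u)+\ell(y)=\ell(z\sigma)+\ell(u),
  $$
  and so $\Inv(u)\subset\Inv(u\theta)$.  Intersecting both sets with
  the roots of $W_I$ gives $\Inv(v)\subset\Inv(\theta^{-1}v\theta)$.
  These two sets have the same size, so $v=\theta^{-1}v\theta$.  Thus
  our coset is $u_0A$, and $\ell(u_0v')=\ell(u_0)+\ell(v')$ for all
  $v'\in A$.  Hence $d(z)=\ell(u_0)$, and we may take
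  $\gamma=\sum_{v'\in A}p^{\,\ell(v')}$.
\end{proof}

We now come to the degeneration on which the proof rests.  Let $\chi$
be any cocharacter that is positive on the positive roots of $L'$.
Let $\cZ\subset G\times\A^1$ be the closure of the family of
subvarieties
$$
\cZ_t=\ov{G_y}\cdot\chi(t)\qquad(t\ne0),
$$
and let $\cZ_0$ be its scheme-theoretic fiber at $t=0$.  The variety
$\cZ$ is stable under the action of $\eta$ on the factor $G$.
Therefore
\begin{equation}
  \label{class}
  [\cZ_0]=[\cZ_1]=[\ov{G_y}]\quad\mbox{in }A^*_{\Gm}(G).
\end{equation}

\begin{lem}
\label{key}
As a cycle on $G$,
$$
[\cZ_0]=\sum_{z\in K(y)}p^{\,d(z)}\,[X^z].
$$
\end{lem}

The argument combines the covering of a stratum by a space of
flags~\cite{EG,WZ} with the degeneration of the diagonal of a flag
variety~\cite{Br}.  The resulting class of the graph of Frobenius
also underlies the formula of~\cite{Ki} for the classes of
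Deligne--Lusztig varieties.

\begin{proof}
  Put $\cB=L/B_L$, $\cB'=L'/B_{L'}$ and
  $\Omega=\ov{\tilde B\dot yB}=\dot w_LX^{w_Ly}$.  The variety
  $\Omega$ has codimension $\dim\cB+c$ in $G$.  Consider
  $$
  \{(h,lB_L,l'B_{L'})\in G\times\cB\times\cB'\mid
  l^{-1}hl'\in\Omega\}.
  $$
  Its projection $\pi$ to $G$ is proper, and its projection $q$ to
  $\cB\times\cB'$ is a locally trivial fibration with fiber $\Omega$.
  We keep the names $\pi$ and $q$ after multiplying by $\A^1$.

  Let $\Gamma\subset\cB\times\cB'\times\A^1$ be the closure of the
  set of points $(b,\chi(t)^{-1}\varphi(b),t)$ with $t\ne0$.  By
  (\ref{orbit}), the map $\pi$ sends the variety $q^{-1}\Gamma$ onto
  $\cZ$.  The two have the same dimension, so
  $\pi_*q^*[\Gamma]=e\,[\cZ]$ for some integer $e>0$.  Taking the
  divisor of $t$ commutes with flat pullback and proper pushforward
  of cycles~\cite[\S2.3]{Fu}.  Hence
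  \begin{equation}
    \label{push}
    e\,[\cZ_0]=\pi_*q^*[\Gamma_0].
  \end{equation}

  To find $[\Gamma_0]$, let
  $\Delta\subset\cB'\times\cB'\times\A^1$ be the closure of the set
  of points $(b,\chi(t)^{-1}b,t)$.  In the standard $T$-stable chart
  around a fixed point $(v,v)$, where $v\in W_{L'}$, this family is
  given by $b'_\alpha=t^{-\langle\alpha,\chi\rangle}b_\alpha$.  Its
  limit in the chart is the reduced product of the $B_{L'}^-$-orbit
  and the $B_{L'}$-orbit of $v$.  The closures of these products
  already add up to the class of the diagonal, so $\Delta_0$ has no
  other components.  Now $\Gamma$ is the inverse image of $\Delta$
  under the finite flat Frobenius map $\varphi\colon\cB\to\cB'$ on
  the first factor.  Pullback by this map multiplies a subvariety of
  codimension $i$ by $p^i$.  Thus
  \begin{equation}
    \label{graph}
    [\Gamma_0]=\sum_{u\in W_L}p^{\,\ell(u)}\,[\Gamma^u],
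  \end{equation}
  where
  $$
  \Gamma^u=\ov{B_L^-uB_L}/B_L\ \times\
  \ov{B_{L'}\sigma(u)B_{L'}}/B_{L'}.
  $$

  Since $\Omega=\dot w_LX^{w_Ly}$, the restriction of $\pi$ to
  $q^{-1}\Gamma^u$ is identified with the multiplication map
  $$
  \ov{B_L^-uw_LB_L^-}\times^{B_L^-}X^{w_Ly}\times^{B_{L'}}
  \ov{B_{L'}\sigma(u)^{-1}B_{L'}}\longrightarrow G.
  $$
  Replace the two outer factors by their Bott--Samelson resolutions.
  The map then splits into $\ell(uw_L)+\ell(u)=\ell(w_L)$ steps.  In
  each step some $X^w$ is multiplied, on the left or on the right, by
  the minimal parabolic subgroup of a simple reflection $s$.  If $sw$
  (respectively $ws$) is shorter than $w$, the step is birational
  onto $X^{sw}$ (respectively $X^{ws}$).  Otherwise its fibers have
  positive dimension.  We start from the length $\ell(w_L)+c$, and
  the product of all the factors is $z=uy\sigma(u)^{-1}$.  So
  $\pi_*q^*[\Gamma^u]$ equals $[X^z]$ if $\ell(z)=c$, and vanishes
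  otherwise.  Together with (\ref{push}), (\ref{graph}) and
  Lemma~\ref{count}, this gives
  \begin{equation}
    \label{almost}
    e\,[\cZ_0]=\gamma\sum_{z\in K(y)}p^{\,d(z)}\,[X^z].
  \end{equation}

  It remains to see that $e=\gamma$.  Neither number depends on $x$,
  so we may take $x=y$.  Then $\ov{G_y}\cap S$ and $X^y\cap S$ are
  both the reduced point $\dot x$, while $X^z\cap S$ is empty for the
  other $z\in K(y)$.  Restrict (\ref{almost}) to $A^*_{\Gm}(S)$ and
  use (\ref{class}).  Since $d(y)=0$, we get
  $e\,\eta_1\cdots\eta_m=\gamma\,\eta_1\cdots\eta_m$.  The weights
  are nonzero by (\ref{ratio}), so $e=\gamma$.
\end{proof}

Put $C=\ov{G_y}\cap S$, so that $\mult C=M_x(y)$ by
Lemma~\ref{slice}.  We derive the three assertions of the theorem
from Lemma~\ref{key}.

\smallskip
\noindent{\bf The lower bound.}
Restricting (\ref{class}) to $S$, and using Lemmas~\ref{slice}
and~\ref{key}, we obtain
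$$
\deg_\eta C=\sum_{z\in K(y)}p^{\,d(z)}\deg_\eta(X^z\cap S).
$$
By (\ref{weights}) and (\ref{schubert}), the left side is at most
$\eta_{\max}^{\,c}M_x(y)$ and the right side is at least
$\eta_{\min}^{\,c}N_x(y)$.  Now apply (\ref{ratio}).

\smallskip
\noindent{\bf The upper bound.}
We may assume that $\dot x\in\ov{G_y}$.  Over $t\ne0$ the variety
$\cZ$ is isomorphic to $\ov{G_y}\times\Gm$, and the point
$(\dot x,t)$ corresponds to $(\dot x\chi(t)^{-1},t)$.  Since
$\dot xT\subset G_x$, the multiplicity of $\cZ$ at $(\dot x,t)$ is
$M_x(y)$ for all $t\ne0$.  By upper semicontinuity, its multiplicity
at $(\dot x,0)$ is at least $M_x(y)$.  Passing to the Cartier divisor
$\cZ_0$ cannot decrease the multiplicity.  Hence, by Lemma~\ref{key}
and (\ref{schubert}),
$$
M_x(y)\le\mult\cZ_0=\sum_{z\in K(y)}p^{\,d(z)}\mult X^z=N_x(y).
$$

\smallskip
\noindent{\bf The equality.}
Let $x$ be shortest in $W_LxW_{L'}$.  Then $x^{-1}\mu$ is nonnegative
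on the positive roots of $L'$.  The operator $x^{-1}-p\sigma$ is
invertible over $\mathbb{Q}$, so there is a cocharacter $\omega$ for
which $\rho=x^{-1}\omega-p\sigma\omega$ is positive on all positive
roots.  For a positive integer $n$, put
$$
\lambda=n\mu+\omega,\qquad\chi=n\,x^{-1}\mu+\rho.
$$
This $\chi$ is allowed in Lemma~\ref{key}.  It differs from
$x^{-1}\lambda-p\sigma\lambda$ by a multiple of $\sigma\mu$, so
(\ref{move}) gives
$$
\cZ_t\cap S=\lambda(t)^{-1}*C\qquad(t\ne0).
$$

The flat limit $C_0$ of these schemes is defined by the lowest weight
forms of the equations of $C$, for the weights
$n+\langle\beta_j,\omega\rangle$.  The ideal of $C$ is homogeneous
for the positive grading $\eta$.  So for large $n$ the limit can be
taken in two stages, first by degree and then by the weights of
$\omega$ \cite[Proposition~1.13]{St}.  Thus $C_0$ is an initial
scheme of the tangent cone of $C$, and $\mult C_0=M_x(y)$.

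On the other hand, Lemmas~\ref{slice} and~\ref{key} show that $S$
meets every fiber $\cZ_t$ properly, including $\cZ_0$.  We may
therefore intersect $\cZ$ with $S\times\A^1$ and with $t=0$ in either
order, and obtain the equality of cycles
$$
[C_0]=[\cZ_0]\cdot[S]=\sum_{z\in K(y)}p^{\,d(z)}\,[X^z\cap S].
$$
By (\ref{schubert}) we get $\mult C_0=N_x(y)$.  This proves
(\ref{exact}), and with it Theorem~\ref{main}.

\begin{rem}
  The hypothesis on $x$ in (\ref{exact}) cannot be dropped.  In
  Example~\ref{prank} take $g=3$, $c=2$ and $\kappa=(3,2)$, so that
  $N_x(y)=p+3$ by (\ref{comaj}).  The slice consists of the symmetric
  matrices $\Theta=(t_{ij})$ with $t_{33}=0$, and the Hasse--Witt
  matrix has columns $e_3,\Theta e_2,\Theta e_1$.  Where this matrix
  has rank $2$, the $p$-rank is at most $1$ exactly when the kernel
  of the corresponding $p$-linear map lies in its image.  This shows
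  that $C$ is the image of the finite birational map from $\A^3$,
  with coordinates $v,t_{22},t_{23}$, given by
  $$
  t_{11}=v^2t_{22},\qquad t_{12}=-vt_{22},\qquad
  t_{13}=v^{p+1}-vt_{23}.
  $$
  The maximal ideal pulls back to $(t_{22},t_{23},v^{p+1})$, so
  $M_x(y)=p+1$.  We do not know whether $M_x(y)$ is always a
  polynomial in $p$.
\end{rem}

\begin{rem}
  Fix the root datum, $\sigma$, $\mu$, $x$ and $y$, and let $p$ grow.
  If $N_x(y)$ does not involve $p$, then (\ref{bounds}) forces
  $M_x(y)=r_x(y)$ for large $p$.  Otherwise $M_x(y)$ grows like a
  positive power of $p$.  The multiplicity of an $F$-pure local ring
  is bounded in terms of its embedding dimension~\cite{HW}.  So in
  the second case the closed stratum, unlike a Schubert variety, is
  not $F$-pure at the points of type $x$ once $p$ is large.
\end{rem}

\end{document}
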